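\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\subs}{\subseteq}
\numberwithin{equation}{section}

\begin{document}
\title[Covering the prime lattice by cubes]{A Multidimensional Szemer\'edi Theorem in the primes\\ via covering by cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
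Let $F\subs\Z^d$ be finite, and let $A$ contain a positive proportion of the $d$-tuples of primes up to $N$. We give a short proof of the theorem of Cook, Magyar and Titichetrakun that $A$ contains at least a constant times the expected number of affine copies of $F$. The proof rests on a standard sieve estimate and the density Hales--Jewett theorem. It uses neither hypergraph regularity nor the Green--Tao--Ziegler asymptotics for linear equations in primes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background.}
Green and Tao \cite{GT1} showed that Szemer\'edi's theorem remains true inside the set $\PP$ of primes. Tao \cite{T} conjectured the same for its multidimensional form, which is due to Furstenberg and Katznelson \cite{FK1}. The obstacle is that $\PP^d$ is far from random: if three corners of an axis-parallel rectangle lie in $\PP^2$, so does the fourth. Cook and Magyar \cite{CM} treated the patterns in which no two points share a coordinate, where this obstacle is absent.

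The conjecture was proved by Cook, Magyar and Titichetrakun \cite{CMT}, and independently by Tao and Ziegler \cite{TZ}. The first proof develops regularity and removal lemmas for hypergraphs with weights on edges of every size, and it gives a lower bound of the right order for the number of copies. The second gives the existence of copies, and Fox and Zhao \cite{FZ} reduced it to a brief sampling argument. Both \cite{TZ} and \cite{FZ} start from the asymptotic formula for linear equations in primes \cite{GT2}. They therefore depend on the inverse theorem for the Gowers norms \cite{GTZ} and on the orthogonality of the M\"obius function to nilsequences \cite{GT3}.

In this note we keep the sampling idea of Fox and Zhao and remove the asymptotic formula. They use the formula to show that grids of primes cover $\PP^d$ evenly. We observe that it is enough for the grids to cover evenly after a bounded reweighting, and that suitable weights can be chosen greedily. Sampling Hales--Jewett cubes in place of grids also recovers the count of \cite{CMT}.

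Besides classical estimates for the number of primes we quote two results. One is the sieve estimate behind the Green--Tao theorem. The other is the density Hales--Jewett theorem, which takes the place of \cite{FK1} and has short elementary proofs \cite{DKT,HKT}. Everything else, including the one-dimensional transference argument, is proved below.

\subsection{Main results.}
Write $\PP_N=\PP\cap[1,N]$. An \emph{affine copy} of a finite set $F\subs\Z^d$ is a set $x+tF$ with $x\in\Z^d$ and $t\in\Z$.

\begin{thm}\label{main1}
Suppose that $A\subs\PP^d$ satisfies $\limsup_{N\to\infty}|A\cap\PP_N^d|/|\PP_N|^d>0$. Then for every finite $F\subs\Z^d$ there are infinitely many affine copies $x+tF\subs A$ with $t\ge1$.
\end{thm}

From now on $|F|\ge2$. Let $\pi_i$ be the $i$-th coordinate projection and put
\[l(F)=\sum_{i=1}^d|\pi_i(F)|.\]
This is the number of coordinates that must be prime for a copy of $F$ to lie in $\PP^d$. Theorem \ref{main1} is immediate from the following count.

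\begin{thm}\label{main2}
For every finite $F\subs\Z^d$ and $0<\al\le1$ there are $\de>0$ and $N_0$ with the following property. If $N\ge N_0$, $A\subs\PP_N^d$ and $|A|\ge\al|\PP_N|^d$, then $A$ contains at least $\de N^{d+1}(\log N)^{-l(F)}$ affine copies $x+tF$ with $t\ge1$.
\end{thm}

In \cite[Theorem 1.2]{CMT} the set $F$ is a simplex, and $t=0$ and all $N\ge2$ are allowed. That statement follows on decreasing $\de$, since for $N<N_0$ a single copy with $t=0$ suffices.

\subsection{The sieve majorant and the linear forms condition.}
We work in $\Z_p=\Z/p\Z$, where $p\to\infty$ along a sequence of primes. Sets and functions may vary along the sequence, while parameters such as $F,\al,m$ are fixed.

A \emph{system} is a finite family of non-zero linear forms with integer coefficients, no two of them proportional. Its \emph{size} is the maximum of the number of forms, the number of variables and the absolute values of the coefficients. A function $\nu:\Z_p\to[0,\infty)$ is \emph{$m$-pseudorandom} if
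\begin{equation}\label{lf}
\E_z\prod_{L\in\MM}\nu(L(z))=1+o(1)
\end{equation}
for every system $\MM$ of size at most $m$. Variables are averaged over $\Z_p$ unless another range is shown. An error $o(1)$, or a threshold implicit in ``for large $p$'', may depend on the fixed parameters and on the rate in \eqref{lf}. It is uniform in all other sets and functions.

Suppose that the variables of a system are split as $(y,t)$. To \emph{double} $t$ is to introduce new variables $\tilde t$ and to adjoin $L(y,\tilde t)$ for each form $L(y,t)$ that involves $t$. The result is again a system.

\begin{thmA}[Green--Tao]
For all $m,d$ there are $C_1\ge2$ and $0<c_1<1$ such that the following holds. Let $M\to\infty$, let $w\to\infty$ with $w\le\frac12\log\log M$, and let $W$ be the product of the primes up to $w$. Let $0\le b_1,\dots,b_d<W$ be coprime to $W$, and let $p\in[C_1M,2C_1M]$ be prime. Then there is an $m$-pseudorandom function $\nu$ on $\Z_p$ such that
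\[\nu(x)\ge c_1\frac{\phi(W)}{W}\log M\]
whenever $M^{3/5}\le x\le M$ and some $Wx+b_i$ is prime.
\end{thmA}

This is contained in \cite[Proposition 6.4]{GT2}, with $w$ as in Section 5 of that paper. It is a computation with truncated divisor sums, going back to Goldston and Y{\i}ld{\i}r{\i}m and to \cite{GT1}, and it is independent of \cite{GT3,GTZ}. See \cite{CFZ2} for a short account of the computation. The constant $c_1$ deteriorates as $m$ grows.

Call a non-empty set $S\subs\Z_p$ \emph{$(m,\ka)$-admissible} if there is an $m$-pseudorandom $\nu$ with
\[\theta:=\ka\,\frac{p}{|S|}\,\1_S\le\nu.\]
In Section 4 we deduce Theorem \ref{main2} from the next statement, in which it is essential that $m$ does not depend on $\ka$.

\begin{thm}\label{rel}
Given $F$ and $0<\al\le1$ there is $m$ such that, for all $\ka,\eta\in(0,1)$, the following holds with some $\de=\de(F,\al,\ka,\eta)>0$. Let $S$ be $(m,\ka)$-admissible and let $A\subs S^d$ with $|A|\ge\al|S|^d$. Then for large $p$ there are at least $\de\,p^{d+1}(|S|/p)^{l(F)}$ pairs $(y,s)$ with $y\in\Z_p^d$, $1\le s\le\eta p$ and $y+sF\subs A$.
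\end{thm}

\subsection{A Covering Lemma for Hales--Jewett cubes.}
Regard $F$ as an alphabet. A \emph{line} $\ell$ in $F^n$ is given by a non-empty set $J\subs[n]=\{1,\dots,n\}$ and letters $u_j\in F$ for $j\notin J$. It consists of the words $\ell(v)$, $v\in F$, obtained by putting $v$ in every position of $J$. There are fewer than $(|F|+1)^n$ lines.

\begin{thmB}[Density Hales--Jewett theorem \cite{FK2,Pol,DKT}]
For every $\beta>0$ there is $n=n(|F|,\beta)$ such that every subset of $F^n$ of density at least $\beta$ contains a line.
\end{thmB}

An \emph{$n$-cube} is a pair $z=(x,t)\in\Z_p^d\times\Z_p^n$. Its \emph{vertices} are the points
\[z_u=x+t_1u_1+\dots+t_nu_n\qquad(u\in F^n).\]
As in the usual deduction of \cite{FK1} from Theorem B, a line picks out a copy of $F$:
\begin{equation}\label{line}
z_{\ell(v)}=y+sv,\qquad\text{where}\quad y=x+\sum_{j\notin J}t_ju_j,\quad s=\sum_{j\in J}t_j.
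\end{equation}
The coordinates of the vertices, listed without repetition, make up the system
\[\LL=\{x_i+a\cdot t:\ i\in[d],\ a\in\pi_i(F)^n\}.\]
Given $S,\ka,\eta$, put $I=\{1,\dots,\lfloor\eta p/n\rfloor\}$ and
\[\sigma(z)=\ka^{-d}\,\1_{I^n}(t)\prod_{L\in\LL}\theta(L(z)).\]
Thus $\sigma$ is supported on cubes with all vertices in $S^d$. For a function $\om$ on cubes, its \emph{marginal} $D\om:S^d\to\R$ is defined by
\begin{equation}\label{marg}
\E_{y\in S^d}\,f(y)D\om(y)=\E_z\,\om(z)\sigma(z)\,\E_{u\in F^n}f(z_u)\qquad\text{for all }f.
\end{equation}
It records how heavily each point is covered by the weighted cubes. Norms of functions on $S^d$ refer to the uniform probability measure.

\begin{thm}[Covering Lemma]\label{cover}
Given $F$ and $n$ there is $m$ such that, for all $\ka,\eta,\eps\in(0,1)$, the following holds with some $C=C(F,n,\ka,\eta,\eps)$. If $S$ is $(m,\ka)$-admissible and $p$ is large, then there is a function $\om$ on $n$-cubes with
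\[0\le\om\le C\qquad\text{and}\qquad\|D\om-1\|_1\le3\eps.\]
\end{thm}

\begin{proof}[Proof that Theorem \ref{cover} implies Theorem \ref{rel}]
Take $n=n(|F|,\al/4)$ and $\eps=\al/12$, and let $m$ be large in terms of $F$ and $n$. Let $\om$ be given by Theorem \ref{cover}, and put $\rho(z)=\E_{u\in F^n}\1_A(z_u)$. Taking $f=1$ and $f=\1_A$ in \eqref{marg} gives $\E\,\om\sigma\le2$ and $\E\,\om\sigma\rho\ge3\al/4$. Hence the cubes with $\rho\ge\al/4$ contribute at least $\al/4$ to $\E\,\om\sigma$. By Theorem B each such cube maps some line into $A$. So there is one line $\ell$ with
\begin{equation}\label{oneline}
\E_z\,\sigma(z)\prod_{v\in F}\1_A(z_{\ell(v)})\ge c_0:=\frac{\al}{4C(|F|+1)^n}.
\end{equation}

It remains to remove the weights that do not belong to this line. Fix $j_0\in J$ and use as variables $y$ and $s$ from \eqref{line}, together with $t'=(t_j)_{j\ne j_0}$. Then
\[x_i+a\cdot t=y_i+a_{j_0}s+\sum_{j\in J\setminus\{j_0\}}(a_j-a_{j_0})t_j+\sum_{j\notin J}(a_j-\pi_i(u_j))t_j.\]
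So the forms of $\LL$ that are free of $t'$ are exactly the $l(F)$ forms $y_i+bs$ with $i\in[d]$, $b\in\pi_i(F)$. Let $V(y,s)$ be the product of $\nu(L)$ over these forms. Let $R(y,s)$ be the average over $t'$ of the product of $\nu(L)$ over the other forms of $\LL$. By \eqref{lf}, each of $\E V$, $\E VR$ and $\E VR^2$ is $1+o(1)$; for the last we double $t'$. Therefore
\[(\E\,V|R-1|)^2\le\E V\cdot\E\,V(R-1)^2=o(1).\]
Let $T(y,s)$ be the indicator function of the pairs to be counted, and let $\lambda=(\ka p/|S|)^{l(F)}$, so that $\lambda T\le V$. Since $t\in I^n$ forces $1\le s\le\eta p$, inequality \eqref{oneline} gives
\[\ka^dc_0\le\lambda\,\E\,TR\le\lambda\,\E\,T+\E\,V|R-1|=\lambda\,\E\,T+o(1).\]
This is the required bound.
\end{proof}

\subsection{Outline of the paper.}
To prove the Covering Lemma we repeatedly take the set $B\subs S^d$ of points not yet fully covered, and add a little weight to all cubes lying in $B$. For this we need $B$ to contain many cubes. For an arbitrary dense $B$ that would be as hard as Theorem \ref{rel}. But if membership in $B$ is determined by a colouring of $S$ with boundedly many colours, it is a one-dimensional question, and ordinary transference answers it. Moreover the marginal of the cubes in such a set is, up to a small error, again determined by a colouring. So the greedy process never leaves this class of sets.

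Section 2 contains two standard tools. Section 3 proves the Covering Lemma, and Section 4 passes to the primes. The transference argument is given in an appendix.

\section{Basic properties of dense models and cubes}

The first tool replaces a colouring of a sparse set by a partial colouring of $\Z_p$. It is proved in the appendix.

\begin{prop}\label{model}
For every $r$ there is $m$ such that the following holds for every fixed $K$. Let $\nu$ be $m$-pseudorandom and let $f_1,\dots,f_K\ge0$ satisfy $\sum_kf_k\le\nu$. Then there are disjoint sets $Q_1,\dots,Q_K\subs\Z_p$ such that
\[\E_z\,(f_k-\1_{Q_k})(L_0(z))\prod_{j=1}^qh_j(L_j(z))=o(1)\]
for every $k$, every system $L_0,\dots,L_q$ $(q\ge0)$ of size at most $r$, and all functions $h_j$ with $|h_j|\le\nu+1$.
\end{prop}

The second tool comes from the averaging argument of Varnavides \cite{V}.

\begin{lemma}\label{dense}
Let $\beta,\eta\in(0,1)$ and $n\ge1$. There is $c=c(F,n,\beta,\eta)>0$ such that, for large $p$, every $E\subs\Z_p^d$ of density at least $\beta$ contains all the vertices of at least $c\,p^{d+n}$ cubes $(x,t)$ with $1\le t_1,\dots,t_n\le\eta p$.
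\end{lemma}

\begin{proof}
First let $n=1$. Put $k=n(|F|,\beta/2)$ and $H=\lfloor\eta p/k\rfloor$, and choose a $k$-cube $z$ uniformly from $\Z_p^d\times[H]^k$. Each vertex is uniform in $\Z_p^d$. So with probability at least $\beta/2$ the set $\{u:z_u\in E\}$ has density at least $\beta/2$, and then it contains a line. Some fixed line is thus mapped into $E$ with probability at least $\frac\beta2(|F|+1)^{-k}$. Its pair $(y,s)$ in \eqref{line} has $1\le s\le\eta p$, and takes any given value with probability at most $1/(p^dH)$. This proves the case $n=1$, with a constant $c'$, say.

It follows that $E_s=\{y:y+sF\subs E\}$ has density at least $c'/2$ for at least $c'p/2$ values $1\le s\le\eta p$. An $(n-1)$-cube in $E_s$ gives an $n$-cube in $E$ with $t_n=s$, so the general case follows by induction.
\end{proof}

\section{Counting and the Covering Lemma}

Fix $F$ and $n$. For $u\in F^n$ we may use $y=z_u$ and $t$ as coordinates on the set of cubes. Then $d$ of the forms of $\LL$ become $y_1,\dots,y_d$. The others have the shape $y_i+a\cdot t$ with $a\ne0$, and we denote the set of these by $\LL_u$. Let $r$ bound the size of the system $\LL\cup\{t_1,\dots,t_n\}$ and, for every $u$, the size of the doubled system
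\begin{equation}\label{doubled}
y_i\ \ (i\in[d]),\qquad t_j,\ \tilde t_j\ \ (j\in[n]),\qquad L(y,t),\ L(y,\tilde t)\ \ (L\in\LL_u).
\end{equation}
Take $m$ from Proposition \ref{model}; it depends only on $F$ and $n$. Now fix $\ka,\eta,\eps$, and let $S$ be $(m,\ka)$-admissible.

\subsection{Cubes in step sets.}
For a colouring $\chi:S\to[K]$ and $y\in S^d$, write $\chi(y)=(\chi(y_1),\dots,\chi(y_d))$. A function on $S^d$ is a \emph{$K$-step function} if it depends only on $\chi(y)$ for some such $\chi$. The sum of a $K$-step function and a $K'$-step function is a $KK'$-step function. A \emph{$K$-step set} is a set
\[B=\{y\in S^d:\chi(y)\in\B\},\qquad\B\subs[K]^d.\]
Let $\om_B(z)=\prod_{u\in F^n}\1_B(z_u)$ be the indicator function of the cubes lying in $B$.

Given such a set, let $f_k=\theta\,\1_{\chi^{-1}(k)}$, and let $g_k=\1_{Q_k}$ be supplied by Proposition \ref{model}. For a map $\ga:\LL\to[K]$, let $\ga_u\in[K]^d$ list its values on the $d$ forms that give the coordinates of $z_u$. Let $\Gamma$ be the set of $\ga$ with $\ga_u\in\B$ for all $u$. Sorting cubes by the colours of their coordinates gives
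\begin{equation}\label{expand}
\om_B(z)\sigma(z)=\ka^{-d}\,\1_{I^n}(t)\sum_{\ga\in\Gamma}\prod_{L\in\LL}f_{\ga(L)}(L(z)).
\end{equation}
In each product every form occurs only once, which is what allows transference.

\begin{lemma}[Counting Lemma]\label{count}
There is $c=c(F,n,\ka,\eta,\eps)>0$ such that, for every fixed $K$ and large $p$, each $K$-step set $B$ with $|B|\ge\eps|S|^d$ satisfies $\|D\om_B\|_1\ge2c$.
\end{lemma}

\begin{proof}
Let $E\subs\Z_p^d$ be the union of the disjoint boxes $Q_{k_1}\times\dots\times Q_{k_d}$ over $(k_1,\dots,k_d)\in\B$. Since
\[\E g_k=\E f_k+o(1)=\ka|\chi^{-1}(k)|/|S|+o(1),\]
the density of $E$ is $\ka^d|B|/|S|^d+o(1)\ge\ka^d\eps/2$. Average \eqref{expand} over $z$, and use Proposition \ref{model} to replace the factors $f_k$ by $g_k$ one at a time. Since $\sum_{\ga\in\Gamma}\prod_Lg_{\ga(L)}(L(z))=\prod_u\1_E(z_u)$, we obtain
\[\|D\om_B\|_1=\E\,\om_B\sigma=\ka^{-d}\,\E_z\,\1_{I^n}(t)\prod_{u\in F^n}\1_E(z_u)+o(1).\]
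Now apply Lemma \ref{dense} with density $\ka^d\eps/2$ and with $\eta/n$ in place of $\eta$. Only the error term depends on $K$.
\end{proof}

\begin{lemma}\label{step}
For all $K$ and $\tau>0$ there is $K'$ such that the following holds for large $p$. For each $K$-step set $B$ there is a $K'$-step function $h$ with $0\le h\le\1_B$ and $\|D\om_B-h\|_1\le\tau$.
\end{lemma}

\begin{proof}
The weight $\ka^{-d}\prod_i\theta(y_i)$ turns an average over $\Z_p^d$ into an average over $S^d$. So by \eqref{marg} and \eqref{expand},
\[D\om_B(y)=\E_{u\in F^n}\E_t\ \1_{I^n}(t)\sum_{\ga\in\Gamma:\ \ga_u=\chi(y)}\ \prod_{L\in\LL_u}f_{\ga(L)}(L(y,t)).\]
For $y\in S^d$ define the corresponding dense expressions
\[h_{u,t}(y)=\1_{I^n}(t)\sum_{\ga\in\Gamma:\ \ga_u=\chi(y)}\ \prod_{L\in\LL_u}g_{\ga(L)}(L(y,t)),\qquad\bar h=\E_{u\in F^n}\E_t\,h_{u,t}.\]

We first show that $\|D\om_B-\bar h\|_1=o(1)$. Fix $u$ and $\ga$, and put
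\[\Delta(y,t)=\1_{I^n}(t)\Big(\prod_{L\in\LL_u}f_{\ga(L)}(L(y,t))-\prod_{L\in\LL_u}g_{\ga(L)}(L(y,t))\Big).\]
Then
\[\E_{y\in S^d}|\E_t\Delta(y,t)|^2=\ka^{-d}\,\E_{y,t,\tilde t}\ \Delta(y,t)\Delta(y,\tilde t)\prod_{i=1}^d\theta(y_i).\]
Telescope $\Delta(y,t)$ and expand $\Delta(y,\tilde t)$. This gives boundedly many averages over the system \eqref{doubled}. Each has a factor $f_k-g_k$, and its other factors are bounded by $\nu+1$, so it is $o(1)$ by Proposition \ref{model}. The claim follows from the Cauchy--Schwarz inequality on summing over $u$ and $\ga$.

Each $h_{u,t}$ takes values in $\{0,1\}$, because the $Q_k$ are disjoint. It vanishes outside $B$, because $\ga_u\in\B$ for $\ga\in\Gamma$. It is also a $(K+1)^{|\LL|}$-step function. Indeed, colour $x\in S$ by recording $\chi(x)$ and, for each form $y_i+a\cdot t$ of $\LL_u$, which $Q_k$ (if any) contains $x+a\cdot t$.

Finally, choose $R=\lceil4/\tau^2\rceil$ pairs $(u,t)\in F^n\times\Z_p^n$ uniformly and independently, and let $h$ be the mean of the corresponding functions $h_{u,t}$. For each $y$ the random variable $h(y)$ has expectation $\bar h(y)$ and variance at most $1/R$. So some choice has $\|h-\bar h\|_2\le\tau/2$. This $h$ is as required, with $K'=(K+1)^{R|\LL|}$.
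\end{proof}

\subsection{Proof of Theorem \ref{cover}.}
Take $c$ from Lemma \ref{count}, and put $\tau=\eps c/2$ and $H_0=0$. Given a step function $H_k$, consider the step set
\[B_k=\{y\in S^d:H_k(y)<1\}.\]
If $|B_k|<\eps|S|^d$, stop. Otherwise Lemmas \ref{count} and \ref{step} give a step function $h_k$ with
\[0\le h_k\le\1_{B_k},\qquad\|D\om_{B_k}-h_k\|_1\le\tau,\qquad\|h_k\|_1\ge2c-\tau\ge c,\]
and we put $H_{k+1}=H_k+\eps h_k$.

We only add where $H_k<1$, so $0\le H_k\le1+\eps$ throughout. As $\|H_k\|_1\ge k\eps c$, the process stops at some $k\le2/(\eps c)$. The numbers of colours that can occur in this many steps are bounded in advance, independently of $p$. Hence all the applications of the two lemmas are valid once $p$ is large.

At the end $|H_k-1|\le\eps$ outside $B_k$ and $|H_k-1|\le1$ on $B_k$, so $\|H_k-1\|_1\le2\eps$. Put $\om=\eps\sum_{j<k}\om_{B_j}$. Then $0\le\om\le2/c$ and
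\[\|D\om-1\|_1\le k\eps\tau+\|H_k-1\|_1\le3\eps.\]
This proves the theorem with $C=2/c$.\qed

\section{Proof of the Main Results}

What remains is the $W$-trick of \cite{GT1}.

\begin{proof}[Proof that Theorem \ref{rel} implies Theorem \ref{main2}]
Translate $F$ so that $0\in F$. Suppose that Theorem \ref{main2} fails. Then along some sequence $N\to\infty$ there are sets $A\subs\PP_N^d$ of relative density at least $\al$ that contain only $\de_NN^{d+1}(\log N)^{-l(F)}$ copies with $t\ge1$, where $\de_N\to0$. Let $w\le\log\log\log N$ tend to infinity so slowly that the product $W$ of the primes up to $w$ satisfies
\begin{equation}\label{slow}
W^{d+1}\de_N\to0.
\end{equation}
Put $M=\lfloor N/W\rfloor$ and $X=N/(\phi(W)\log N)$.

All but $o(|\PP_N|)$ of the primes up to $N$ have the form $Wx+b$, with $M^{3/5}\le x\le M$ and with $0\le b<W$ coprime to $W$. By the prime number theorem and the pigeonhole principle, there is a vector $\mathbf b=(b_1,\dots,b_d)$ of such residues for which
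\[A'=\{x\in\Z^d\cap[M^{3/5},M]^d:\ Wx+\mathbf b\in A\}\]
has at least $\al X^d/2$ elements. Let $S$ be the set of integers $x\in[M^{3/5},M]$ such that some $Wx+b_i$ is prime. Then $A'\subs S^d$, so $|S|\ge\al X/2$. The Brun--Titchmarsh inequality gives $|S|\le3dX$. Hence
\[|A'|\ge\al'|S|^d,\qquad\text{where}\quad\al'=\frac{\al}{2(3d)^d}.\]

Take $m=m(F,\al')$ from Theorem \ref{rel}, and then $C_1,c_1$ from Theorem A. Choose a prime $p\in[C_1M,2C_1M]$ and regard $S$ as a subset of $\Z_p$. For large $N$,
\begin{equation}\label{dens}
\frac p{|S|}\le\frac{4C_1M}{\al X}\le\frac{8C_1}{\al}\cdot\frac{\phi(W)}W\log M.
\end{equation}
So by Theorem A the set $S$ is $(m,\ka)$-admissible with $\ka=c_1\al/(8C_1)$. Apply Theorem \ref{rel} with $\eta=1/(4\max_{v\in F}\|v\|_\infty)$. By \eqref{dens} and the bound $p\ge N/W$, it gives at least
\[c'\,W^{-d-1}N^{d+1}(\log N)^{-l(F)}\]
pairs $(y,s)$ with $1\le s\le\eta p$ and $y+sF\subs A'$ modulo $p$. Here $c'>0$ does not depend on $N$.

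Since $0\in F$, we may take $y\in A'\subs[1,p/2]^d$. For $v\in F$, each coordinate of $y+sv$ then lies in $(-p/4,3p/4]$ and is congruent to an integer in $[1,p/2]$, so it equals that integer. Thus $y+sF\subs A'$ holds in $\Z^d$, and $(Wy+\mathbf b)+WsF\subs A$. Different pairs give different copies, because $s>0$ and $|F|\ge2$. Therefore $\de_N\ge c'W^{-d-1}$, contradicting \eqref{slow}.
\end{proof}

\appendix
\section{Proof of Proposition \ref{model}}

The arguments here are adaptations of known ones. Lemmas \ref{A1} and \ref{A3} are versions of the strong linear forms lemma and the densification argument of Conlon, Fox and Zhao \cite{CFZ1}; compare also \cite{DK}. Lemma \ref{A2} follows the duality proof of the dense model theorem \cite{Go,RTTV}, with the cut norm used as by Zhao \cite{Z} and with several colours treated as by Conlon and Gowers \cite{CG}.

We may assume that $r\ge2$. Put $\bar\nu=\nu+1$. Every system below belongs to a finite list determined by $r$, and we take $m$ larger than all their sizes. By \eqref{lf}, a product of $k$ factors $\bar\nu(L)$ over such a system has average $2^k+o(1)$. If one or more of the factors is changed to $(\nu-1)(L)$, the average is $o(1)$.

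Given a system $L_0,\dots,L_q$, fix integer vectors $\xi_1,\dots,\xi_q$ such that $L_i(\xi_j)=0$ exactly when $i=j$. They exist because no $L_i$ with $i\ne j$ vanishes identically on the kernel of $L_j$.

\begin{lemma}\label{A1}
If $L_0,\dots,L_q$ is a system of size at most $r'$, where $r'$ depends only on $r$, and if $|h_j|\le\bar\nu$, then
\[\E_z\,(\nu-1)(L_0(z))\prod_{j=1}^qh_j(L_j(z))=o(1).\]
\end{lemma}

\begin{proof}
Introduce new variables $s_j^0,s_j^1$. For $0\le i,k\le q$ let $\MM_i^k$ be the set of distinct forms among
\[L_i\Big(z+\sum_{j\le k}s_j^{e_j}\xi_j+\sum_{j>k}s_j^0\xi_j\Big),\qquad e\in\{0,1\}^k.\]
All members of $\MM_i^k$ have $z$-part $L_i(z)$, so for fixed $k$ the union of these sets is a system. Put
\[T_k=\E\prod_{L\in\MM_0^k}(\nu-1)(L)\ \prod_{1\le i\le k}\ \prod_{L\in\MM_i^k}\bar\nu(L)\ \prod_{i>k}\ \prod_{L\in\MM_i^k}h_i(L).\]
Then $T_0$ is the average in the lemma, and $T_q=o(1)$. In $T_{k-1}$ the factors that do not involve $s_k^0$ are exactly the copies of $h_k$. Take them outside the average over $s_k^0$, bound them by $\bar\nu$, and apply the Cauchy--Schwarz inequality. This gives
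\[T_{k-1}^2\le\Big(\E\prod_{L\in\MM_k^k}\bar\nu(L)\Big)\,T_k=O(T_k).\]
Hence $T_0=o(1)$.
\end{proof}

Let $\Phi$ be the convex hull of the functions on $\Z_p$ of the form
\[\varphi(x)=\E_{s_1+\dots+s_r=x}\prod_{j=1}^rb_j(s),\]
where $b_j:\Z_p^r\to[-1,1]$ does not depend on $s_j$. The set $\Phi$ is compact and symmetric, it contains $1$, and its members are bounded by $1$. It is closed under products, since for two functions of the displayed form
\[\varphi(x)\varphi'(x)=\E_{s_1'+\dots+s_r'=0}\ \E_{s_1+\dots+s_r=x}\prod_{j=1}^rb_j(s)b_j'(s+s').\]
Define the \emph{cut norm} $\|f\|_\square=\max_{\varphi\in\Phi}\E f\varphi$. Applying the Cauchy--Schwarz inequality once for each $s_j$ gives
\begin{equation}\label{cs}
\|f\|_\square^{2^r}\le\E_{s^0,s^1}\prod_{e\in\{0,1\}^r}f(s_1^{e_1}+\dots+s_r^{e_r}).
\end{equation}
In particular $\|\nu-1\|_\square=o(1)$.

\begin{lemma}\label{A2}
If $f_1,\dots,f_K\ge0$ and $\sum_kf_k\le\nu$, there are disjoint sets $Q_k\subs\Z_p$ with $\|f_k-\1_{Q_k}\|_\square=o(1)$ for all $k$.
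\end{lemma}

\begin{proof}
Let $g=(g_k)$ range over the tuples of non-negative functions with $\sum_kg_k\le1$. By the minimax theorem there are $\varphi_1,\dots,\varphi_K\in\Phi$ with
\[\min_g\sum_k\|f_k-g_k\|_\square=\min_g\sum_k\E(f_k-g_k)\varphi_k.\]
Put $\psi=\max(0,\varphi_1,\dots,\varphi_K)$. Then $\sum_kf_k\varphi_k\le\nu\psi$, and some $g$ has $\sum_kg_k\varphi_k=\psi$. So the minimum is at most $\E(\nu-1)\psi$. Given $\tau>0$, approximate $\max(0,x_1,\dots,x_K)$ to within $\tau$ on $[-1,1]^K$ by a polynomial. As $\Phi$ is closed under products,
\[\E(\nu-1)\psi\le O_{K,\tau}(\|\nu-1\|_\square)+\tau\,\E\bar\nu=2\tau+o(1).\]
Since $\tau$ is arbitrary, the minimizing $g$ has $\|f_k-g_k\|_\square=o(1)$ for all $k$.

Now put each $x\in\Z_p$ independently into at most one of the sets $Q_k$, choosing $Q_k$ with probability $g_k(x)$. For $f=\1_{Q_k}-g_k$, the product in \eqref{cs} has expectation zero unless two of its $2^r$ points coincide. That happens for a proportion $O(1/p)$ of the pairs $(s^0,s^1)$. So some outcome has $\sum_k\|\1_{Q_k}-g_k\|_\square^{2^r}=O(K/p)$.
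\end{proof}

Proposition \ref{model} follows from Lemma \ref{A2} and the next lemma, applied to $f=f_k-\1_{Q_k}$.

\begin{lemma}\label{A3}
Let $|f|\le\bar\nu$ and $\|f\|_\square=o(1)$. If $L_0,\dots,L_q$ is a system of size at most $r$ and $|h_j|\le\bar\nu$, then
\[\Lambda:=\E_z\,f(L_0(z))\prod_{j=1}^qh_j(L_j(z))=o(1).\]
\end{lemma}

\begin{proof}
Let $\lambda_k$ be the supremum of $|\Lambda|$ subject to $|h_j|\le\bar\nu$ for $j\le k$ and $|h_j|\le1$ for $j>k$. We show by induction that $\lambda_k=o(1)$ for $0\le k\le q$.

For $k=0$, choose further integer vectors $\xi_{q+1},\dots,\xi_r$ outside the kernel of $L_0$. Replace $z$ by $z+\sum_{j\le r}s_j\xi_j$, and average first over $s$ with $z$ fixed. For large $p$ each $L_0(\xi_j)$ is invertible modulo $p$. After dilating each $s_j$ and translating $s_1$, the argument of $f$ becomes $s_1+\dots+s_r$, while the factor $h_j$ does not depend on $s_j$. Hence $\lambda_0\le\|f\|_\square$.

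Let $k\ge1$, and let the $h_j$ be as in the definition of $\lambda_k$. After a non-singular integer substitution, which is invertible modulo large $p$, we may assume that $z=(z_1,z')$ and $L_k=az_1$. All the other forms then involve $z'$. We have $\Lambda=\E_{z_1}h_k(az_1)H(z_1)$, where
\[H(z_1)=\E_{z'}\,f(L_0(z))\prod_{j\ne0,k}h_j(L_j(z)).\]
By the Cauchy--Schwarz inequality,
\[\Lambda^2\le\E\bar\nu\cdot\E\,\bar\nu(az_1)H(z_1)^2=\E\bar\nu\cdot\big(2\,\E H^2+o(1)\big).\]
In the last step we wrote $\bar\nu=2+(\nu-1)$ and applied Lemma \ref{A1} to the system with $z'$ doubled.

Define $H^*$ as $H$ was defined, but with all $q$ functions replaced by $\bar\nu$. Then $|H|\le H^*$, and doubling $z'$ shows that $\E(H^*-2^q)^2=o(1)$. Consequently
\[\E H^2\le2^q\,\E|H|+\E\,H^*|H^*-2^q|=2^q\,\E|H|+o(1).\]
Finally, $\E|H|$ is the value of $\Lambda$ when $h_k(az_1)$ is replaced by the sign of $H(z_1)$, so $\E|H|\le\lambda_{k-1}$. Thus $\lambda_k^2\le O(\lambda_{k-1})+o(1)$, which completes the induction.
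\end{proof}

\end{document}
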